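\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\GE}{\mathcal{GE}}
\newcommand{\bs}{\mathbf s}

\title[Exponential genus problems]{A short proof of Duncan's theorem on exponential genus problems in one-relator products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F10, 20F70; Secondary 20F06, 57M07, 68Q45}

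\begin{document}

\begin{abstract}
Duncan proved that decidability of finite systems of quadratic exponential equations is inherited from the factors by free products, and by non-exceptional one-relator products whose relator is at least a sixth power. We give a short proof, with the same bounds on the equations that must be solved in the factors. Normalising the bases of the powers reduces the geometry to a single curvature count, and Parikh's theorem turns that count into linear conditions on the exponents. Exceptional relators need be excluded only in the case of sixth powers.
\end{abstract}

\maketitle

\section{Introduction}

An exponential equation over a group is one in which some coefficients are raised to unknown integer powers. The subject goes back to Lyndon and Sch\"utzenberger \cite{LSz}. Comerford and Edmunds \cite{CE} allowed group variables, each occurring twice, together with linear constraints on the exponents, and gave an algorithm for these quadratic exponential equations in free groups. A typical instance asks whether
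\[u^\lambda x^{-1}w^\mu x\,[y,z]=1\]
has a solution with $\lambda>2\mu>0$.

Building on his work with Howie on equations without exponents \cite{DH91,DH93}, Duncan \cite{D} extended this result to free products and to one-relator products $(A*B)/N(r^m)$, where $N(r^m)$ is the normal closure of $r^m$, $m\ge6$ and $r$ is not of a certain exceptional form. His theorem, Theorem \ref{main} below, says that systems of equations over such groups can be decided if systems over the factors can. It also bounds the number of equations, the number of powers and the topological types needed in the factors. The proof occupies a memoir, and we know of no other. It represents a solution by a picture on a surface, redistributes curvature over a long list of configurations, identifies the flat parts of the picture as corridors, and develops a calculus for shortening and lengthening corridors.

We keep the pictures and replace the rest by three steps.
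\begin{enumerate}
\item Every element has a positive power that is conjugate either into a factor or to a word whose powers never contain half of the relator. So we may assume that the bases of all powers are of these two kinds.
\item A fixed assignment of angles then has positive curvature at boundedly many places, and no redistribution is needed. It follows that the regions of a minimal picture have bounded size, and that all but boundedly many vertices are joined to the boundary.
\item After erasing all but boundedly many arcs, we are left with some of the original regions and some discs. The former give equations over the factors. The labels of the latter lie in a context-free language of words trivial in the group, so they impose linear conditions on the exponents. We never need to know what the flat parts look like.
\end{enumerate}

The closest later work concerns equations without group variables, that is, the case in which the surface is a disc. These were studied under the name of knapsack problems in \cite{MNU}. Lohrey \cite{Lo} showed that their solution sets are semilinear in hyperbolic groups, and Bier and Bogopolski \cite{BB1,BB2} reduced them, in relatively hyperbolic groups, to equations over the peripheral subgroups. We do not use these results, but several of our ideas have precedents. Step (i) is a relative of the results on periodically geodesic powers discussed in \cite{Ka}. The count in step (ii) is that of small cancellation theory \cite[Chapter V]{LS}, and our three angles are the smallest ones in Duncan's assignment. In step (iii), cutting a surface along boundedly many arcs is in the spirit of Culler \cite{Cu}, and Parikh's theorem is applied as K\"onig, Lohrey and Zetzsche \cite{KLZ} applied it to co-context-free groups.

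Sections \ref{equations} and \ref{resolutions} define the equations and put them in a normal form. In Section \ref{decisions} we state the theorem and deduce it from a reduction for a single equation, Theorem \ref{reduction}. Section \ref{pictures} recalls pictures, Sections \ref{curvature} and \ref{skeletons} carry out steps (ii) and (iii), and Section \ref{final} proves Theorem \ref{reduction}. Apart from textbook facts on surfaces, context-free languages and integer linear systems, we quote two results: the Freiheitssatz (Theorem \ref{frei}), which Duncan also uses, and Parikh's theorem (Theorem \ref{parikh}). No result of \cite{D} is used.

\section{Quadratic exponential equations}\label{equations}

All groups are given by recursive presentations. \emph{Parameters} $\lambda,\mu,\ldots$ are unknowns taking integer values. A \emph{parameter system} is a finite set of linear equations, congruences and inequalities in the parameters, with integer coefficients. It is decidable whether a parameter system is consistent.

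A \emph{power} over a group $G$ is an expression $u^f$, where $u\in G$ and $f$ is a non-constant linear polynomial over $\ZZ$ in the parameters. An \emph{equation} over $G$ is an expression
\begin{equation}\label{eq}
\prod_{i=1}^n x_i^{-1}z_ix_i\prod_{i=1}^t[x_{n+i},x_{n+t+i}]\prod_{i=1}^p x_{n+2t+i}^2=1,
\end{equation}
where the $x_i$ are variables and each $z_i$ is a formal product of powers and elements of $G$. Its \emph{type} is $(n,t,p)$. An assignment of integers to the parameters \emph{satisfies} the equation if (\ref{eq}) then has a solution in $G$. A \emph{system} is a parameter system together with a finite list of equations, each over its own group and in its own variables. Only the parameters are shared.

Duncan writes powers over a free product as $u\wedge f$, meaning the first $|f|$ letters of $uu\cdots$ or of $u^{-1}u^{-1}\cdots$, according to the sign of $f$. Over a single factor this is just $u^f$. In general, once the sign of $f$ and its residue modulo the length of $u$ are fixed, it is $u^\lambda c$, with $c$ constant and $\lambda$ a new parameter related linearly to $f$. So each of his systems amounts to finitely many of ours, with the same types and no more powers.

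The \emph{surface} of (\ref{eq}) is the sphere $\Sigma$ with $n$ holes, $t$ handles and $p$ cross-caps. We put $g=g(\Sigma)=2t+p$, so that $\chi(\Sigma)=2-n-g$. Boundary circles are oriented coherently if $\Sigma$ is orientable, and arbitrarily otherwise. Suppose the parameters have been given values, let $Z$ be a connected complex with fundamental group $G$, and map the boundary circles to loops representing $z_1,\ldots,z_n$. By the standard presentation of $\pi_1\Sigma$, \emph{this map extends over $\Sigma$ if and only if (\ref{eq}) has a solution}. In this way any compact connected surface with labelled boundary has an equation.

Write $(n',t',p')\preceq(n,t,p)$ if
\[2t'+p'\le 2t+p\quad\text{and}\quad n'+2t'+p'\le n+2t+p.\]
We use the same symbol for equations and surfaces of these types. Thus $\Delta\preceq\Sigma$ means that $g(\Delta)\le g(\Sigma)$ and $\chi(\Delta)\ge\chi(\Sigma)$. The next definition adapts one of Duncan's.

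\begin{defn}
A \emph{resolution} of an equation $E$ is a finite list of systems, which may involve new parameters, such that
\begin{enumerate}
\item an assignment satisfies $E$ if and only if it extends to an assignment satisfying one of the systems;
\item each system contains in total at most as many powers as $E$, and each of its equations is $\preceq E$.
\end{enumerate}
\end{defn}

An equation belonging to a system may be replaced by a resolution, with fresh names for the new parameters. This gives finitely many systems, one of which is satisfiable if and only if the original is.

\section{Resolutions of quadratic equations}\label{resolutions}

Let $A$ and $B$ be groups. A \emph{letter} is an element of the disjoint union of $A$ and $B$, a \emph{word} $w$ is a finite sequence of letters, and $|w|$ is its length. A word is \emph{alternating} if it has positive even length and its letters come alternately from the two factors. It is \emph{cyclically reduced} if in addition no letter is trivial. A word has \emph{period} $l$ if any two of its letters that are $l$ places apart are equal. A cyclically reduced word is \emph{exceptional} if some cyclic permutation of it has the form $aUbU^{-1}$, where $U$ is a word, $a$ and $b$ are letters and $a^2=1$. This is Duncan's type $E(2,*,m)$.

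\begin{assum}\label{standing}
The groups $A$ and $B$ have solvable word problem. Either $G=A*B$, or $G=(A*B)/N(r^m)$, where
\begin{equation}\label{relator}
\begin{gathered}
\text{$r$ is cyclically reduced and not a proper power, $m\ge6$,}\\
\text{and $r$ is not exceptional if $m=6$.}
\end{gathered}
\end{equation}
\end{assum}

This assumption is in force for the rest of the section. Put $l=|r|$ and $L=ml$, and let $R$ be the set of cyclic permutations of $r^{\pm m}$. If $G=A*B$ let $R$ be empty. A \emph{half} is a subword of length $L/2$ of a member of $R$. A cyclically reduced word is \emph{taut} if none of its powers contains a half. Inverses and cyclic permutations of taut words are taut.

\begin{lemma}\label{taut}
Given $u\in G$, one can find $k\ge1$, $c\in G$ and $w$ such that $u^k=cwc^{-1}$ in $G$, where $w$ is a letter or a taut word.
\end{lemma}

\begin{proof}
Tautness is decidable and the equalities that hold in $G$ can be enumerated, so it is enough to prove existence. We may assume that $u$ has infinite order and is not conjugate into a factor. A shortest word $w$ representing a conjugate of $u$ is then cyclically reduced. If $w$ is taut we are done, so suppose that the bi-infinite word $\cdots www\cdots$ contains a half. We show that $w^2$ is conjugate to a taut word.

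First, $|w|\le L/2$. Otherwise some cyclic permutation of $w$ is $PQ$, where $P$ is a half and $Q$ is not empty. Take $T$ with $PT\in R$. Then $T^{-1}Q$ equals $PQ$ in $G$ and has the same length. It can be shortened, since $T$ and $Q$ begin in the same factor, and this contradicts the choice of $w$.

Now extend a half in both directions to a maximal subword $P$ of $\cdots www\cdots$ of period $l$. If $P$ had at least $|w|+l$ letters, some word of length $l$ would occur in $P$ at two positions $|w|$ apart. The $l$ cyclic permutations of $r$ are distinct, so $l$ would divide $|w|$. Then $w$ would be conjugate to a power of $r$ and would have finite order. Hence
\[|w|\le L/2\le|P|\le|w|+l-1.\]
As $L/2\ge3l$, we have $2|w|-|P|\ge|P|-2l+2\ge l+2$. After permuting $w$ cyclically we may therefore write $w^2=PQ$ and $PT\in R$, where
\[l+2\le|Q|\le|T|\le L/2.\]
The word $Q$ is a terminal subword of $w$, which is an initial subword of $P$. So $Q$, like $T$, has period $l$.

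In $G$ we have $w^2=T^{-1}Q$. The first letters of $Q$ and $T$ lie in the same factor, and they differ because $P$ is maximal. The same holds for their last letters. Multiplying together the two letters at each of the two junctions of the cyclic word $T^{-1}Q$ therefore gives a cyclically reduced word $w'$ conjugate to $w^2$. Each junction letter differs from both letters of which it is the product. Hence it differs from the letter $l$ places to its left and from the letter $l$ places to its right. Any subword of length $L/2$ of a power of $w'$ contains a junction letter and, as $L/2\ge2l$, also a letter $l$ places from it. Such a subword does not have period $l$, so it is not a half. Thus $w'$ is taut.
\end{proof}

\begin{defn}
An equation over $G$ is in \emph{normal form} if each $z_i$ is a product of syllables of the following two kinds, beginning with one of the first kind and with no two of the second kind adjacent:
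\begin{enumerate}
\item $ab$, where $a$ is an element of $A$ or a power over $A$, and $b$ is an element of $B$ or a power over $B$;
\item $w^\lambda$, where $w$ is a taut word beginning in $A$ and $\lambda$ is a parameter required to be non-negative.
\end{enumerate}
The terms $a$ and $b$ in (i) are called \emph{marked} letters. They may be trivial.
\end{defn}

When the parameters are given values, each $z_i$ becomes an alternating word in which every marked letter counts as a single letter. We do not reduce these words.

\begin{lemma}\label{normal}
Every equation over $G$ has a computable resolution in which each system has a single equation, of the same type and in normal form.
\end{lemma}

\begin{proof}
For each power $u^f$ take $k$, $c$ and $w$ from Lemma \ref{taut}. Distinguish the cases $f=\pm k\lambda+j$, where $0\le j<k$ and $\lambda\ge0$ is a new parameter. In each case replace $u^f$ by $u^jc\,(w^{\pm1})^\lambda c^{-1}$, or by $u^j$ if $w$ is trivial. If $w$ is taut we may change $c$ so that the new base begins in $A$. Finally, spell out the constants and insert trivial letters where required.
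\end{proof}

\section{Decision problems}\label{decisions}

We recall the definitions of \cite{D}. A \emph{positive $4$-partition} $\bs=(\mathbf h,\mathbf n,\mathbf t,\mathbf p)$ is a list of $k\ge1$ quadruples $(h_j,n_j,t_j,p_j)$ of non-negative integers with $n_j+t_j+p_j>0$. The \emph{exponential genus problem at $\bs$}, or \emph{$\GE(\bs)$-problem}, in a collection of groups has as input a system of $k$ equations over groups of the collection, the $j$th having type $(n_j,t_j,p_j)$ and at most $h_j$ powers. One must decide whether the system is satisfiable and, if so, find a solution.

Let $\cN(\bs)$ be the finite set of positive $4$-partitions that can be divided into $k$ consecutive, possibly empty, families of quadruples $(h',n',t',p')$ so that, for each $j$,
\begin{itemize}
\item[(N1)] the $j$th family has at most $\max\{1,h_j\}$ members;
\item[(N2)] the sum of $h'$ over the $j$th family is at most $h_j$;
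\item[(N3)] every member of the $j$th family has $(n',t',p')\preceq(n_j,t_j,p_j)$.
\end{itemize}

Let $\cF$ be a collection of recursive group presentations. Let $\cC$ consist of the free products $H$ of recursive families of members of $\cF$, together with the quotients $H/N(r^m)$ for which (\ref{relator}) holds, up to conjugation of $r$, with respect to some division $H=A*B$ of the factors into two families. Duncan's collection $\cC_6^+$ is the subcollection obtained by excluding exceptional $r$ for every $m$. For $\cC_6^+$ the following is the main theorem of \cite{D}.

\begin{theorem}\label{main}
Let $\bs$ be a positive $4$-partition. Suppose that the $\GE(\bs')$-problem is solvable in $\cF$ for all $\bs'\in\cN(\bs)$. Then the $\GE(\bs')$-problem is solvable in $\cC$, and in particular in $\cC_6^+$, for all $\bs'\in\cN(\bs)$.
\end{theorem}

We deduce this from a statement about one equation and two factors, which is proved in Sections \ref{pictures} to \ref{final}.

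\begin{theorem}\label{reduction}
Under Assumption \ref{standing}, every equation over $G$ has a resolution all of whose equations are over $A$ or $B$. The resolution can be computed from the equation, the relator and algorithms for the word problems of $A$ and $B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The single quadruple $(0,1,0,0)$ belongs to $\cN(\bs)$. So the word problem is uniformly solvable in $\cF$, and hence in free products of its members.

Take an instance of the $\GE(\bs')$-problem in $\cC$. Only finitely many factors occur in the coefficients of a given equation and in the relator of its group. Killing the other factors is a retraction, so we may discard them. If there is a relator, we find a division $A*B$ satisfying (\ref{relator}) by testing the finitely many possibilities. Now apply Theorem \ref{reduction} to each equation, and then repeatedly to the resulting equations over free products with fewer factors. We obtain finitely many systems over members of $\cF$, one of which is satisfiable if and only if the given system is.

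The given equations fall into $k$ families satisfying (N2) and (N3), where $h'$ counts powers, and resolution preserves this property. Consider one of the final systems. An equation of it with no powers does not involve the parameters. It can be decided by itself, because its quadruple $(0,n',t',p')$ belongs to $\cN(\bs)$. If any such equation has no solution, or the parameter system is inconsistent, reject the system. Otherwise delete these equations. At most $h_j$ equations now remain in the $j$th family, so (N1) holds as well. Thus either no equations remain, and the system is satisfiable, or it can be decided by hypothesis.

Finally, the groups are recursively presented, so the solutions of a system can be enumerated. Once a solution is known to exist, one can be found.
\end{proof}

\begin{corol}
If satisfiability of arbitrary systems is decidable in $\cF$ then it is decidable in $\cC$. This applies when $\cF$ consists of the cyclic groups, and so in particular to free groups.
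\end{corol}

\begin{proof}
The algorithm above is uniform in $\bs$. Over a cyclic group, an equation amounts to a linear equation or congruence in the parameters.
\end{proof}

\section{Pictures}\label{pictures}

From now on Assumption \ref{standing} holds, and $\Sigma$ is a surface of type $(n,t,p)$ with $n\ge1$ and $g=2t+p$. When $G=A*B$ there will be no vertices, and all statements about them are vacuous. Pictures were introduced by Rourke and adapted to one-relator products by Short and Howie; see \cite{Ho}. Lemmas \ref{exist} and \ref{regions} are essentially known \cite{DH91}, and we include their proofs. We use the following case of the Freiheitssatz.

\begin{theorem}[\cite{Ho}]\label{frei}
If $r$ is cyclically reduced and $m\ge6$, then the natural maps from $A$ and from $B$ to $(A*B)/N(r^m)$ are injective.
\end{theorem}

A \emph{graph} on $\Sigma$ consists of finitely many disjoint discs in the interior of $\Sigma$, called \emph{vertices}, and finitely many disjoint \emph{arcs}, properly embedded in the complement of the interiors of the vertices. An arc may be a closed curve. Every vertex and every boundary circle must meet an arc. The ends of the arcs divide the boundaries of the vertices into \emph{vertex corners}, and $\partial\Sigma$ into \emph{boundary corners}. The \emph{regions} are the compact connected surfaces obtained by removing the interiors of the vertices and cutting along the arcs.

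A graph is \emph{labelled} if each corner carries a word, inverted when read backwards, so that the word read round each vertex lies in $R$. The words read round $\partial\Sigma$ are its \emph{boundary words}. Each region then has labelled boundary, and hence an equation.

\begin{defn}
A \emph{picture} is a labelled graph whose regions are divided into \emph{$A$-regions} and \emph{$B$-regions} so that the following hold. Each arc has an $A$-region on one side and a $B$-region on the other. Each corner of an $A$-region carries a single letter of $A$, and the equation of the region has a solution in $A$. The same holds for $B$.
\end{defn}

\subsection{Pictures and equations}

Let $Y$ be formed from presentation complexes of $A$ and $B$ by joining their base points with an edge, and let $o$ be the midpoint of this edge. A letter is represented by a loop at $o$ lying on the appropriate side of $o$. Attach a $2$-cell to $Y$ along $r^m$, if there is a relator, to obtain a complex $Z$ with fundamental group $G$. Call a map $\Sigma\to Z$ \emph{regular} if it takes finitely many disjoint discs onto this $2$-cell, each by the characteristic map, and takes the rest of $\Sigma$ into $Y$.

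\begin{lemma}\label{exist}
Let $z_1,\ldots,z_n$ be alternating words.
\begin{enumerate}
\item If they are the boundary words of a labelled graph, and the equation of every region has a solution in $G$, then (\ref{eq}) has a solution in $G$.
\item If (\ref{eq}) has a solution in $G$ then they are the boundary words of a picture.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Map the arcs to $o$ and each corner to the loop spelt by its label. This map to $Z$ extends over every vertex and every region.

(ii) The map spelling the $z_i$ on $\partial\Sigma$ extends over $\Sigma$. By transversality to the centre of the $2$-cell we may take the extension to be regular. Make it transverse to $o$ outside the discs, without changing it on the discs or on $\partial\Sigma$. Take the discs as vertices and the components of the preimage of $o$ as arcs. Each region maps to one side of $o$, so we have a picture.
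\end{proof}

The proof shows that a regular map with these boundary words gives a picture with one vertex for each disc, and conversely. A picture is \emph{minimal} if, among pictures on $\Sigma$ with the same boundary words, it has the fewest vertices and, subject to this, the fewest arcs.

\begin{lemma}\label{regions}
Every region $\Delta$ of a minimal picture has a corner and satisfies $\Delta\preceq\Sigma$.
\end{lemma}

\begin{proof}
A region without corners is bounded by closed arcs. We could map it to $o$, erase those arcs and merge it with its neighbours, contrary to minimality.

Shrink $\Delta$ slightly, so that it is embedded in the interior of $\Sigma$. Then $g(\Delta)\le g(\Sigma)$, and $\chi(\Delta)\ge\chi(\Sigma)$ unless some component of the complement is a disc. Such a disc contains an arc. Its boundary represents an element of a factor that is trivial in $G$, and so trivial in the factor by Theorem \ref{frei}. We could therefore erase the contents of the disc, again contrary to minimality.
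\end{proof}

\subsection{Parallel arcs}

\begin{lemma}\label{pieces}
If two members of $R$ have the same first $k$ letters, where $k+1\ge L/6$, then they are equal.
\end{lemma}

\begin{proof}
Write them as $r_1^m$ and $r_2^m$. The claim is clear if $k\ge l$, so we may assume that $m=6$ and $k=l-1$. If $r_2$ is a cyclic permutation of $r_1$ then the two words have the same letters with the same multiplicities, so their last letters agree too.

Suppose instead that $r_2$ is a cyclic permutation of $r_1^{-1}$. Write $r_1=a_1\cdots a_l$, with subscripts in $\ZZ/l$. For some $c$ we have $a_i=a_{c-i}^{-1}$ whenever $i\ne0$. As the letters alternate, $c$ is even, so the reflection $i\mapsto c-i$ has two fixed points. The relation holds for every pair exchanged by the reflection, since one member of the pair is non-zero. It also holds for at least one fixed point. Read from that point, $r_1$ has the form $aUbU^{-1}$ with $a^2=1$. So $r$ is exceptional, contrary to (\ref{relator}).
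\end{proof}

A \emph{bigon} is a region that is a disc with exactly two corners. A \emph{fan} at a vertex $v$ is a sequence of consecutive arc-ends at $v$ such that the corners between them lie in bigons. Its \emph{width} is the number of arc-ends. The other ends of its arcs are consecutive either on $\partial\Sigma$ or on a vertex, and we speak of a \emph{boundary} or an \emph{interior} fan accordingly. If the width is $k+1$, then the words of length $k$ read across the two ends of the fan, in the same direction, are identical. Call a vertex \emph{folded} if it has an interior fan of width at least $L/6$.

\begin{lemma}\label{folded}
A minimal picture has at most $F$ folded vertices, where $F=g+8L^2(n+g)$ if $r$ is exceptional and $F=g$ otherwise.
\end{lemma}

\begin{proof}
Let $e$ be the first arc of an interior fan of width at least $L/6$, joining $v$ to $v'$. Read round $v$ and $v'$ from the two ends of $e$, in the direction of the fan. By Lemma \ref{pieces} the two readings give the same word. If $v\ne v'$, the boundary of a disc neighbourhood of $v\cup e\cup v'$ is therefore null-homotopic in $Y$. Redefining the map on this disc removes two vertices, contrary to minimality.

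So $v=v'$. Let $\gamma_v$ be the simple closed curve formed by $e$ and the part of $\partial v$ that the first reading traverses between the ends of $e$. The curves chosen for different folded vertices are disjoint, so at most $g$ of them are one-sided. If $\gamma_v$ is two-sided then the two readings go round $v$ in opposite directions. In that case $r$ is a cyclic permutation of $r^{-1}$, and is exceptional by the proof of Lemma \ref{pieces}. This completes the proof for the groups of $\cC_6^+$.

It remains to count the two-sided curves when $r$ is exceptional. The label $X_v$ of such a curve is the same word as $X_v^{-1}$, so it has the form $UaU^{-1}$ for a non-trivial letter $a$. By Theorem \ref{frei} the curve does not bound a disc. By the usual Euler characteristic count, disjoint two-sided curves that do not bound discs fall into at most $2(n+g)$ parallel classes. There are at most $2L^2$ possible words $X_v$. Push the curves slightly off their vertices, and suppose that three parallel curves have the same label. The outer two bound an annulus containing the vertex of the third. Redefining the map on this annulus as a homotopy in $Y$ reduces the number of vertices, which is impossible. So there are at most $2\cdot2(n+g)\cdot2L^2$ two-sided curves.
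\end{proof}

\begin{exam}
Folded vertices do occur, although the bound on widths stated in the arXiv version of \cite{D} would exclude them. For odd $m$, the solution $x=r^{(m-1)/2}$ of $rx^2=1$ gives a minimal picture on a M\"obius band whose only vertex is joined to itself by $(m-1)l/2$ parallel arcs.
\end{exam}

\section{Curvature}\label{curvature}

Fix an equation $E$ in normal form, with surface $\Sigma$ and with $M$ marked letters. A picture \emph{for $E$} is one whose boundary words are obtained from $z_1,\ldots,z_n$ by giving values to the parameters. A vertex is \emph{interior} if no arc joins it to $\partial\Sigma$. Put
\[C=M+F+n+g\quad\text{and}\quad K=8C.\]
These numbers do not depend on the values of the parameters.

\begin{prop}\label{bounds}
A minimal picture for $E$ has at most $K$ interior vertices, at most $K$ regions that are not discs, and at most $K$ corners in each region.
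\end{prop}

\begin{proof}
Give a vertex corner that is not in a bigon the angle $\pi/3$, $\pi/2$ or $\pi$, according as none, one or both of the arcs at its ends lead to $\partial\Sigma$. Give every other corner the angle $0$. Writing $\phi(c)$ for the angle at $c$, define the curvatures of vertices and regions by
\[\kappa(v)=2\pi-\sum_{c\subset\partial v}\phi(c),\qquad
\kappa(\Delta)=2\pi\chi(\Delta)-\sum_{c\subset\partial\Delta}\bigl(\pi-\phi(c)\bigr).\]
If there are $V$ vertices and $N$ non-closed arcs, then there are $2N$ corners and $\chi(\Sigma)=V-N+\sum_\Delta\chi(\Delta)$. Hence
\begin{equation}\label{gauss}
\sum_v\kappa(v)+\sum_\Delta\kappa(\Delta)=2\pi\chi(\Sigma).
\end{equation}

\emph{Regions.} A bigon has curvature $0$. In any other region the exterior angle $\pi-\phi(c)$ is $\pi$ at a boundary corner. At a vertex corner it is $2\pi/3$, $\pi/2$ or $0$, according as none, one or both of the neighbouring corners of the region are boundary corners. An exterior angle $0$ is thus always followed by an exterior angle $\pi$, so the mean exterior angle is at least $\pi/2$. If $\Delta$ has $d$ corners and is not a bigon, it follows that
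\begin{equation}\label{regionbound}
\kappa(\Delta)\le2\pi\chi(\Delta)-d\pi/2.
\end{equation}
In a disc with three corners the exterior angles sum to $3\pi$ if all three are boundary corners, and to $2\pi$ otherwise. So a region of positive curvature is a disc with one corner. The letter on that corner is trivial, hence marked, and the curvature is $\pi$.

\emph{Vertices.} Call a vertex \emph{exposed} if it has a boundary fan of width greater than $L/2$. The boundary corners across such a fan spell a word containing a half. Consecutive unmarked letters of $\partial\Sigma$ lie in a power of a single taut word, so one of the bigons of the fan has a marked corner. Each marked corner lies in just one region, and a bigon containing it meets at most one vertex. So the exposed vertices and the regions of positive curvature together number at most $M$.

Suppose that $v$ is neither folded nor exposed. The corners of non-zero angle divide its $L$ arc-ends into maximal fans. The interior fans have width less than $L/6$, and the boundary fans have width at most $L/2$.
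\begin{enumerate}
\item If there is no boundary fan then there are at least seven fans, and $\kappa(v)\le-\pi/3$.
\item If there is one boundary fan then there are at least four interior fans, and $\kappa(v)\le2\pi-2(\pi/2)-3(\pi/3)=0$.
\item If there are two or more boundary fans, then each accounts for $\pi/2$ of the angle on either side of it, and $\kappa(v)\le0$.
\end{enumerate}

No vertex has curvature greater than $2\pi$. So the positive terms of (\ref{gauss}) sum to at most $2\pi(M+F)$, and the negative terms sum to at least $-2\pi C$. By (i) there are at most $6C+F\le K$ interior vertices. By Lemma \ref{regions} and (\ref{regionbound}), a region that is not a disc has curvature at most $-\pi/2$, so there are at most $4C$ such regions. Finally, (\ref{regionbound}) gives $d\le4C+4\le K$.
\end{proof}

\section{Skeletons}\label{skeletons}

A subset of $\NN^k$ is \emph{semilinear} if it is a finite union of sets of the form $b_0+\NN b_1+\cdots+\NN b_q$, with $b_i\in\NN^k$. Membership of such a set is expressed by finitely many alternative parameter systems, with new parameters for the coefficients of the $b_i$. Recall that context-free languages are effectively closed under homomorphisms, inverse homomorphisms and intersection with regular languages \cite[Chapter 6]{HU}.

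\begin{theorem}[Parikh \cite{Pa}]\label{parikh}
Given a context-free language over $k$ symbols, record for each of its words the vector in $\NN^k$ counting the occurrences of each symbol. The set of these vectors is semilinear, and a description of it can be computed from a grammar.
\end{theorem}

Let $\cX$ be the finite set consisting of the letters of $r$, the letters of the taut words of $E$, and their inverses. Define a language $\cD$ over $\cX$ as follows. Write the letters of a word round a circle. The word belongs to $\cD$ if its letters can be divided into classes with disjoint convex hulls, so that each class consists of at most $K$ letters from one factor whose product in cyclic order is $1$. Clearly $\cD$ is closed under concatenation, cyclic permutation and inversion. It is generated by the context-free grammar with one non-terminal $S$ and the rules
\[S\to\varepsilon,\qquad S\to Sa_1Sa_2\cdots Sa_dS,\]
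where $\varepsilon$ is the empty word, $1\le d\le K$, and $a_1,\ldots,a_d\in\cX$ lie in one factor and have product $1$. These rules can be listed using the word problems of $A$ and $B$.

Let $\cW$ be the set of words obtained from words of $\cD$ by deleting any number of disjoint subwords belonging to $R$. \emph{Every word of $\cW$ is trivial in $G$.} Treat the members of $R$ as extra symbols, and let $\alpha$ and $\beta$ be the homomorphisms that fix $\cX$ and respectively spell out and erase these symbols. Then $\cW=\beta(\alpha^{-1}\cD)$, so $\cW$ has a computable context-free grammar.

\begin{lemma}\label{semilinear}
For words $c_0,\ldots,c_k,w_1,\ldots,w_k$ over $\cX$, the set
\[\{(\mu_1,\ldots,\mu_k)\in\NN^k:\ c_0w_1^{\mu_1}c_1\cdots w_k^{\mu_k}c_k\in\cW\}\]
is semilinear, and a description of it can be computed.
\end{lemma}

\begin{proof}
Take new symbols $\bar c_i$ and $\bar w_i$, and the homomorphism sending them to $c_i$ and $w_i$. Intersect the preimage of $\cW$ with the regular language $\bar c_0\bar w_1^*\bar c_1\cdots\bar w_k^*\bar c_k$. Apply Theorem \ref{parikh} and keep the coordinates that count the $\bar w_i$.
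\end{proof}

When an arc of a labelled graph is erased, the corners at each of its ends merge and their labels are concatenated. This does not change the boundary words. Put
\[K'=3(K+M+1)(K+n+g).\]

\begin{prop}\label{skeleton}
By erasing arcs and vertices, a minimal picture for $E$ can be turned into a labelled graph with at most $K'$ arcs, each region of which is either
\begin{enumerate}
\item a region of the picture, or
\item a disc with no marked letter whose label, read in either direction from the start of any corner, lies in $\cW$.
\end{enumerate}
\end{prop}

We call such a graph a \emph{skeleton} of the picture.

\begin{proof}
Call a region \emph{special} if it is not a disc or has a marked corner, and call an arc \emph{special} if it borders a special region. By Proposition \ref{bounds} and Lemma \ref{regions} there are at most $K+M$ special regions, each with at most $K$ corners and at most $n+g$ boundary circles. So there are at most $(K+M)(K+n+g)$ special arcs. These will not be erased, and every boundary circle of $\Sigma$ meets one of them. Every region that is not special is a disc with label in $\cD$. For each vertex that is not interior, choose one arc joining it to $\partial\Sigma$ and call it the \emph{stem} of the vertex.

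As long as there is an arc that is neither special nor a stem and has different regions on its two sides, erase it. This merges two discs into one. The label of the new disc is the concatenation of the two old labels, read from the erased arc, so it still lies in $\cD$. No vertex loses all its arcs, since it would then form a sphere with the adjoining disc.

When the process stops, call the remaining arcs that are neither special nor stems \emph{extra}. Remove the interiors of the vertices from $\Sigma$ and cut along the stems. The result is homeomorphic to $\Sigma$ with one hole for each interior vertex, so it is connected and has Euler characteristic at least $\chi(\Sigma)-K$. It stays connected when cut along all the extra arcs, because each of them has the same region on both sides. Each cut raises the Euler characteristic by $1$, and a connected surface with boundary has Euler characteristic at most $1$. So there are at most $K+n+g$ extra arcs.

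Finally, erase every vertex whose only remaining arc is a non-special stem, together with that stem. The surrounding region is still a disc, and its label loses a subword belonging to $R$. These subwords are disjoint, so all non-special regions now satisfy (ii). A surviving stem is special, or belongs to a vertex at an end of a special or extra arc. So the number of arcs is at most three times the number of special and extra arcs, and hence at most $K'$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}\label{final}

An equation with $n=0$ is always satisfied, and is resolved by the empty system. By Lemma \ref{normal} it is therefore enough to treat an equation $E$ in normal form with $n\ge1$, carrying along its parameter system. Compute $K'$ and a grammar for $\cW$. A \emph{scheme} for $E$ consists of the following data.
\begin{itemize}
\item[(a)] For each syllable $w^\lambda$ with $w$ taut, a formal product of at most $4K'+1$ terms to replace it. Each term is either a copy of $w$, spelt out, or a symbol $w^\mu$ with its own new parameter $\mu$.
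\item[(b)] A labelled graph on $\Sigma$, with at most $K'$ arcs, whose boundary words are $z_1,\ldots,z_n$ with these replacements made. Marked letters and symbols $w^\mu$ are not divided between corners.
\item[(c)] A division of its regions into $A$-regions, $B$-regions and $G$-regions. Each $A$-region is $\preceq\Sigma$, and each of its corners carries a single letter of $A$, possibly a marked power. The same holds for $B$. Each $G$-region is a disc with no marked letter.
\end{itemize}

Up to homeomorphism there are finitely many schemes, and they can be listed. Indeed, the graph has at most $2K'$ vertices and at most $2K'$ regions, and every region is $\preceq\Sigma$. So we can run through all ways of gluing such pieces along arcs and vertex corners. We keep those that give a connected surface with the orientability, Euler characteristic and number of boundary circles of $\Sigma$, and distribute the labels in all possible ways.

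To a scheme attach the following conditions on the parameters.
\begin{enumerate}
\item For each syllable $w^\lambda$ in (a), its parameters $\mu$ are non-negative, and $\lambda$ is their sum plus the number of copies of $w$ spelt out.
\item The label of each $G$-region, read from the start of a chosen corner, lies in $\cW$.
\item The equation of each $A$-region is satisfied over $A$, and that of each $B$-region over $B$.
\end{enumerate}
By Lemma \ref{semilinear}, conditions (i) and (ii) amount to a computable finite set of alternative parameter systems. So each scheme yields finitely many systems with equations over $A$ and $B$. These equations are all $\preceq E$. The only powers in them are the marked powers of $E$, and each of these occurs once in the system, because it lies on one corner. We claim that the systems obtained from all the schemes form a resolution of $E$.

Suppose that an assignment satisfies the conditions of some scheme. Substituting its values gives a labelled graph whose boundary words, by (i), are those of $E$. By (ii) and (iii) the equation of every region has a solution in $G$. So the assignment satisfies $E$, by Lemma \ref{exist}(i).

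Conversely, suppose that an assignment satisfies $E$. By Lemma \ref{exist}(ii) there is a minimal picture with the corresponding boundary words, and by Proposition \ref{skeleton} it has a skeleton. At most $2K'$ arc-ends of the skeleton lie on $\partial\Sigma$. In each syllable $w^\lambda$, spell out those copies of $w$ that contain a letter immediately following one of these arc-ends. Replace each maximal run of the other copies by a symbol $w^\mu$, and let the value of $\mu$ be the number of copies in the run. This gives the data (a) and (b). The surviving regions of the picture serve as $A$- and $B$-regions, by Lemma \ref{regions}, and the other regions serve as $G$-regions. We obtain a scheme whose conditions (i) to (iii) are satisfied by the extended assignment. This proves the claim, and with it Theorems \ref{reduction} and \ref{main}. \qed

\end{document}
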